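\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ht}{\hat{h}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sect}[1]{\vspace*{4ex}{\large\textbf{#1}}\par}
\begin{document}

\title{Primitive divisors of elliptic divisibility sequences:
the dependence on the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Primitive divisors and the genus}
\institute{}
\maketitle

\begin{abstract}
Let $P$ be a nontorsion point on an elliptic curve with nonconstant
$j$-invariant over a complex function field of genus~$g$, and let $Z$ be
the set of $N$ for which the denominator of $NP$ has no primitive divisor.
We prove that $\sum_{N\in Z}N^2=O(g+1)$, with an absolute constant.
Conversely, any finite set of indices can be made exceptional in genus at
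most $8$ times the sum of their squares. Thus there is no uniform
Zsigmondy bound over function fields. The optimal bound in genus at
most~$g$ has order $g^{1/2}$, and the greatest number of exceptions has
order $g^{1/3}$. The same orders of growth hold for the largest integral
multiple of~$P$ and for the number of integral multiples.
\end{abstract}

\sect{1.~Introduction.}

\textbf{1.1 Statement of results.}
Fix a smooth projective complex curve $C$ of genus~$g$, an elliptic curve
$E$ over $K=\C(C)$ whose $j$-invariant has degree $d>0$, and a nontorsion
point $P\in E(K)$. For nonzero $Q\in E(K)$ write $(Q\cdot O)_v$ for the
intersection number of $Q$ with the zero-section above $v\in C$, on the
minimal elliptic surface. The divisors
$$
D_N=\sum_v (NP\cdot O)_v\,v\qquad(N=1,2,3,\ldots)
$$
form the \emph{elliptic divisibility sequence} of~$P$. A place is a
\emph{primitive divisor} of $D_N$ if it occurs in $D_N$ and in no earlier
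term. Let $Z(P)$ be the set of $N$ for which $D_N$ has no primitive
divisor; an upper bound on its elements is called a \emph{Zsigmondy
bound}. For Lucas and Lehmer sequences of integers the optimal uniform
bound is~$30$ \cite{BHV}. The corresponding problem for elliptic curves
over function fields is raised in~\cite{NS}, and solved there for
constant~$j$, where the answer in characteristic zero is~$2$.
We show that for nonconstant $j$ the answer must depend on~$g$, and find
that dependence up to a constant factor.

\begin{theorem}\label{thm:upper}
i) We have
$$
\sum_{N\in Z(P)}N^2\le 2\cdot10^8\,(g+10^4).
$$
ii) For a finite set $S$ of places, let $Z_S(P)$ be the set of $N$ such
that $D_N$ has no primitive divisor of multiplicity~$1$ outside~$S$. Then
$\sum_{N\in Z_S(P)}N^2=O(g+|S|+1)$, with an absolute constant.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every finite nonempty set $Z$ of positive integers there are $K,E,P$
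as above with $Z\subseteq Z(P)$ and $g\le 8\sum_{N\in Z}N^2$.
\end{theorem}

Call $NP$ \emph{integral} if $D_N=0$. This holds exactly when every factor
of~$N$ lies in $Z(P)$. Taking for $Z$ the set of factors of one integer,
or an interval $\{1,\ldots,M\}$, we obtain:

\begin{corollary}
Let $(K,E,P)$ range over all triples of genus at most~$g$. As
$g\to\infty$, the greatest value of $\max Z(P)$ lies between two positive
multiples of $g^{1/2}$, and the greatest value of $|Z(P)|$ lies between two
positive multiples of $g^{1/3}$. Both statements remain true when $Z(P)$
is replaced by the set of $N$ for which $NP$ is integral.
\end{corollary}

Ingram, Mah\'e, Silverman, Stange and Streng \cite{IMSSS} proved that
$Z(P)$ is finite. Naskr\k{e}cki \cite{Nas} bounded it in terms of $g$
alone, using the height estimate of Hindry and Silverman \cite{HS}, whose
constant decays exponentially with~$g$. Height estimates polynomial in~$g$
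are now available; see for instance Gao and Gu \cite{GG}. Petsche
\cite{Pet} bounded the number of torsion points that are integral with
respect to~$P$, a closely related quantity, in terms of $E$ and the height
of~$P$. What is new here is the linear bound of Theorem~\ref{thm:upper}
and the matching examples of Theorem~\ref{thm:lower}.

Our constants are far from optimal. In particular we do not determine the
best Zsigmondy bound for any one genus, such as $g=0$. The proof is
transcendental, and says nothing about positive characteristic.

\textbf{1.2 Outline of this paper.}
Let $h=\Ht(P)$ be the canonical height, let $p_N$ be the number of
primitive divisors of $D_N$ counted with multiplicity, and let
$J(N)=\sum_{k|N}\mu(N/k)k^2$ be the number of points of order~$N$ on~$E$.
The proof of Theorem~\ref{thm:upper} has four steps.
\begin{itemize}
\item Following Elkies \cite[\S2]{Elk}, we apply M\"obius inversion to the
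local decompositions of the heights $\Ht(kP)$. This expresses
$J(N)h-2p_N$ as a sum of Bernoulli functions over the poles of~$j$.
\item These sums are the coefficients, in an orthogonal system, of the
derivative of one function $f$ on $\R/\Z$. So they are controlled together
by $I=\int_0^1 f'^2$.
\item The function $f$ governs the growth of a Jacobi form attached
to~$P$. Taking resultants of this form with two of its transforms under
isogenies, we find $I\le53\,dh$.
\item Selberg's eigenvalue bound gives an inequality in the opposite
direction. Comparing the two shows that $d/h=O(g+1)$.
\end{itemize}
Section~2 collects the facts about heights that we need, and Section~3
proves the two inequalities for~$I$. Section~4 deduces
Theorem~\ref{thm:upper} and constructs the examples.

\sect{2.~Heights and primitive divisors.}

\textbf{2.1 Local heights.}
Let $\delta_v$ be the order at $v$ of the minimal discriminant,
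$\delta=\sum_v\delta_v$ its degree, and $s$ the number of singular fibers.
Let $\nu_v$ be the order of the pole of $j$ at~$v$, so that
$\sum_v\nu_v=d\le\delta$. Put
$$
B(x)=\sum_{n\ge1}\frac{\cos2\pi nx}{(\pi n)^2},
\qquad\mbox{so that } B(x)=x^2-x+\tfrac16 \mbox{ on } [0,1].
$$
We normalize $\Ht$ as in \cite{Elk}, without dividing by any field degree.
For $Q\ne O$ we then have
\begin{equation}\label{eq:local}
\Ht(Q)=\sum_v\Lambda_v(Q),\qquad \Lambda_v(Q)=2(Q\cdot O)_v+c_v(Q),
\end{equation}
where $\Lambda_v$ is twice the N\'eron function of \cite[Ch.~VI]{ATAEC}.
The corrections $c_v$ are listed in \cite[\S2.3]{Elk}. We need only the
following.
\begin{itemize}
\item At a good place $c_v=0$.
\item At a multiplicative place $c_v(Q)=\nu_vB(\xi_v(Q))$, where
$\xi_v(Q)\in\nu_v^{-1}\Z/\Z$ records the component that $Q$ meets.
\item At an additive place $c_v$ is an even function on the component
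group, which has order at most~$4$. Its value at the identity is
$\delta_v/6$.
\end{itemize}
At an additive pole of $j$ we define $\xi_v(Q)$ over the quadratic
extension that makes the reduction multiplicative. There $2\xi_v(Q)=0$,
since conjugation takes $Q$ to its inverse on the Tate curve.
Abbreviate $\xi_v(P)$ to $\xi_v$, and set
$$
B_N(x)=\sum_{k|N}\mu(N/k)B(kx),\qquad b_N=\sum_v\nu_vB_N(\xi_v).
$$

\begin{lemma}\label{lem:count}
For $N\ge5$ we have $J(N)h=2p_N+b_N$.
\end{lemma}

\textit{Proof}\/: Apply $\sum_{k|N}\mu(N/k)$ to (\ref{eq:local}) with
$Q=kP$, as in \cite[Lemma~2]{Elk}. The left side becomes $J(N)h$.
If $v$ is a primitive divisor of $D_r$, then $(kP\cdot O)_v$ equals
$(rP\cdot O)_v$ when $r|k$ and vanishes otherwise, the characteristic
being zero. So the intersection numbers contribute $2p_N$.
A multiplicative place contributes $\nu_vB_N(\xi_v)$. At an additive place
both $c_v(kP)$ and $\nu_vB(k\xi_v)$ are functions of $\gcd(k,o)$ for some
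$o\le4$. The M\"obius sum of such a function vanishes unless $N|o$. \qed

\textbf{2.2 Large discriminant.}
The next estimate is due, apart from its constants, to Hindry and
Silverman \cite{HS}. We include a short version of their argument.

\begin{lemma}\label{lem:HS}
If $\delta>24g$ then $h\ge\delta/(144\cdot1152^3)$.
\end{lemma}

\textit{Proof}\/: The conductor has degree at most $2s$. By Shioda's
inequality \cite[Prop.~1]{Elk} it has degree at least $\delta/6+2-2g$.
Hence $s\ge\delta/24$. At each bad place
$\Lambda_v(12kP)\ge\delta_vB(kx_v)$ for some $x_v\in\delta_v^{-1}\Z$
independent of~$k$; at additive places take $x_v=0$. The Fej\'er kernel of
order $L$ is nonnegative and equals $L$ at integers, so the Fourier series
of $B$ gives
$$
\sum_{k=1}^{L-1}\Bigl(1-\frac kL\Bigr)B(kx_v)
\ge\frac{L}{12\delta_v^2}-\frac1{12}.
$$
Multiply by $\delta_v$ and sum over $v$. Since
$\sum_k k^2(1-k/L)\le L^3/12$ and $\sum_v1/\delta_v\ge s^2/\delta$, we get
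$12L^3h\ge(L/576-1)\,\delta/12$. Now take $L=1152$. \qed

\textbf{2.3 Multiplicities.}
This subsection is needed only for part~(ii) of Theorem~\ref{thm:upper}.
For a place $v$ that occurs in some $D_N$, let $e_v$ be its multiplicity
there.

\begin{lemma}\label{lem:mult}
We have $\sum_v(e_v-1)=O(g+s)$, with an absolute constant.
\end{lemma}

\textit{Proof}\/: Ulmer and Urz\'ua \cite{UU} show that at most
$2g-2-\delta/12+s$ places have $e_v\ge2$. It remains to bound
$\sum\max(e_v-2,0)$. Passing to $K(E[3])$ makes $E$ semistable, does not
decrease multiplicities, and multiplies $g+s$ by a bounded factor. So
assume $E$ semistable, with Hodge bundle~$\omega$.

Write $(E,P)$ locally as $(\C/(\Z+\Z\tau),z)$. Then
$M=(d^2z/d\tau^2)\,d\tau^2$ is a meromorphic section of
$\Omega_C^{\otimes2}\otimes\omega^{-1}$. It is nonzero by Manin's theorem
\cite{Man} that the Picard--Fuchs operator kills the elliptic logarithm
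only for torsion points. Near any place, good or bad, we can write
$z=a\tau+b+w(t)$ with $a,b\in\Q$ and $w$ holomorphic in a local
parameter~$t$. Then
$$
M=(w''-w'\tau''/\tau')\,dt^2 .
$$
Thus $M$ has at most simple poles, and these lie at the $s$ bad places or
at the zeros of $d\tau$. There are at most $2g-2+s$ such zeros, because
$d\tau$ is a section of $\Omega_C\otimes\omega^{-2}$ with simple poles at
the bad places. If $v$ occurs in some $D_N$ we can choose $a,b$ so that $w$
vanishes to order~$e_v$, and then $M$ vanishes to order at least $e_v-2$.
Therefore $\sum\max(e_v-2,0)\le6g+2s$. \qed

\sect{3.~The Jacobi form of a point.}

Define an even Lipschitz function on $\R/\Z$, and its energy, by
\begin{equation}\label{eq:f}
f(x)=h-\frac12\sum_v\nu_v\bigl(B(x-\xi_v)+B(x+\xi_v)\bigr),
\qquad I=\int_0^1f'(x)^2\,dx .
\end{equation}
The mean of $f$ is $h$. As a distribution, $f''$ consists of masses $\nu_v$
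at each of $\pm\xi_v$, together with the constant $-2d$. Hence every even
Lipschitz function $u$ on $\R/\Z$ satisfies
\begin{equation}\label{eq:parts}
\int_0^1f'u'=2d\int_0^1u-2\sum_v\nu_v\,u(\xi_v).
\end{equation}
A finite extension of $K$ multiplies each of $d,h,f,b_N$ by its degree.

\textbf{3.1 Construction and growth.}
Assume in this subsection that $E$ is semistable. For $\tau$ in the upper
half-plane $\HH$ and $z\in\C$ put $Y=\mathrm{Im}\,\tau$,
$y=\mathrm{Im}\,z$, and $e(z)=e^{2\pi iz}$. Let $\theta(\tau,z)$ be the odd
Jacobi theta function, $\theta'$ its derivative in~$z$, and $\eta$ the
Dedekind function. The archimedean N\'eron function
$$
\lambda(\tau,z)=-\log|\theta(\tau,z)/\eta(\tau)|+\pi y^2/Y
$$
is even in $z$, periodic under $\Z+\Z\tau$, and invariant under
$\SL_2(\Z)$. The product formula for $\theta$ gives
\begin{equation}\label{eq:lambda}
\lambda(\tau,z)=\pi YB(y/Y)-\log|1-e(z)|+O(1)
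\qquad(Y\ge1,\ 0\le y\le Y/2).
\end{equation}
In particular $\lambda\ge\pi YB(y/Y)-O(1)$ for all $z$ once $Y\ge1$.

We say that a holomorphic function $\Psi$ on $\HH\times\C$ has
\emph{index}~$m$ if it has period $1$ in $z$ and
$\Psi(\tau,z+\tau)=e(-m\tau-2mz)\Psi(\tau,z)$. In that case we put
$\|\Psi\|=|\Psi|\exp(-2\pi my^2/Y)$.

For $\tau$ outside a discrete set there are $d$ points of $C$ at which the
fiber of $E$ is isomorphic to $\C/(\Z+\Z\tau)$. The values of $P$ there
give points $z_1,\ldots,z_d$ of this torus, each defined up to sign. Set
$$
R(\tau)=\prod_{v\ \mathrm{good}}\bigl(j(\tau)-j(v)\bigr)^{2(P\cdot O)_v},
$$
$$
\Phi(\tau,z)=R(\tau)\prod_{i=1}^d
\frac{\theta(\tau,z)^2}{\theta'(\tau,0)^2}
\bigl(\wp(\tau,z)-\wp(\tau,z_i)\bigr).
$$
For general $\tau$ the zeros of $\Phi(\tau,\cdot)$ are the points
$\pm z_i$. In estimates as $Y\to\infty$ we allow the implied constants to
depend on $(E,P)$.

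\begin{lemma}\label{lem:Phi}
i) The function $\Phi$ extends holomorphically to $\HH\times\C$, and
$\Phi(\tau,\cdot)$ is nonzero for every~$\tau$. It is even in $z$ and
transforms as a Jacobi form of weight~$0$ and index~$d$.\\
ii) The function $U=\log|R|+2\sum_i\lambda(\tau,z_i)$ satisfies
$U=2\pi hY+O(1)$ as $Y\to\infty$.\\
iii) Uniformly in $z$, we have
$\log\|\Phi\|\le2\pi Yf(y/Y)+O(1)$ as $Y\to\infty$.
\end{lemma}

\textit{Proof}\/: (i) Let $v$ be a good place with local parameter~$t$, at
which $j$ has ramification index~$k$. When $j(\tau)$ is near $j(v)$, exactly
$k$ of the $d$ points of $C$ are near~$v$. At each of them
$|t|^k\asymp|j(\tau)-j(v)|$ and
$\max(1,|\wp(z_i)|)\asymp|t|^{-2(P\cdot O)_v}$. Hence
\begin{equation}\label{eq:primitive}
|R|\prod_i\max(1,|\wp(\tau,z_i)|)\asymp1\quad\mbox{locally on }\HH .
\end{equation}
So the coefficients of the polynomial $R\prod_i(X-\wp(z_i))$ extend
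holomorphically to~$\HH$ and have no common zero. The transformation law
follows from those of $\theta/\theta'(\tau,0)$ and~$\wp$.

(ii) For large $Y$, exactly $\nu_v$ of the $d$ points lie near the bad
place~$v$. By Tate's uniformization the corresponding $z_i$ satisfy
$\mathrm{Im}\,z_i\equiv\pm\xi_vY+O(1)$ modulo~$Y$, and (\ref{eq:lambda})
gives
$$
\lambda(\tau,z_i)=\pi YB(\xi_v)+2\pi Y(P\cdot O)_v/\nu_v+O(1).
$$
Also $\log|j(\tau)|=2\pi Y+O(1)$. Add these estimates and
use~(\ref{eq:local}).

(iii) The factorization of $\wp(z)-\wp(z_i)$ into theta functions gives
$$
\log\|\Phi\|=U-\sum_i\bigl(\lambda(\tau,z-z_i)+\lambda(\tau,z+z_i)\bigr).
$$
Apply (ii) and the lower bound on $\lambda$. \qed

\begin{lemma}\label{lem:res}
Let $\Psi$ be even in $z$ and of index $m\in\Z_{>0}$, with $\|\Psi\|$
invariant under $\SL_2(\Z)$. Suppose that
$\log\|\Psi\|\le2\pi Yu(y/Y)+O(1)$ as $Y\to\infty$, where $u$ is even and
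Lipschitz on $\R/\Z$. Suppose also that $\prod_i\|\Psi(\tau,z_i)\|$ does
not vanish identically. Then
$$
\int_0^1f'u'\le2d\int_0^1u+2mh .
$$
\end{lemma}

\textit{Proof}\/: Consider the resultant
$$
\varrho(\tau)=R(\tau)^m\prod_i\Psi(\tau,z_i)
\bigl(\eta(\tau)/\theta(\tau,z_i)\bigr)^{2m}.
$$
The quotient $\Psi/\theta^{2m}$ is an even elliptic function whose only
pole is at the origin and has order at most $2m$. So $\varrho$ is well
defined, and by (\ref{eq:primitive}) it is holomorphic on~$\HH$. Moreover
$$
\log|\varrho|=mU+\sum_i\log\|\Psi(\tau,z_i)\|
\le2\pi Y\Bigl(mh+\sum_v\nu_vu(\xi_v)\Bigr)+O(1).
$$
The middle expression is invariant under $\SL_2(\Z)$. Since $\varrho\ne0$,
the maximum principle forbids $\varrho\to0$ at the cusp. Thus
$\sum_v\nu_vu(\xi_v)\ge-mh$, and (\ref{eq:parts}) finishes the proof. \qed

\textbf{3.2 An upper bound on the energy.}

\begin{proposition}\label{prop:energy}
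We have $I\le53\,dh$.
\end{proposition}

\textit{Proof}\/: Both sides scale alike under base change, so we may
assume $E$ semistable. We apply Lemma~\ref{lem:res} to
$$
\Psi_1=\Phi(\tau,4z),\qquad
\Psi_2=\Phi(2\tau,2z)\,\Phi\bigl(\tfrac\tau2,z\bigr)\,
\Phi\bigl(\tfrac{\tau+1}2,z\bigr).
$$
Their indices are $16d$ and $6d$. The factors of $\Psi_2$ correspond to the
three lattices containing $\Z+\Z\tau$ with index~$2$, so $\|\Psi_2\|$ is
invariant, as is $\|\Psi_1\|$. By Lemma~\ref{lem:Phi}(iii) we may take
$$
u_1(x)=f(4x),\qquad u_2(x)=2f(x)+f(2x).
$$

Suppose that the nonvanishing hypothesis failed. Then for infinitely many
$c\in C$ there would be a point $c'\in C$ and an isogeny $E_c\to E_{c'}$
of degree $k$ taking $P_c$ to $\pm P_{c'}$, where $k=16$ or~$2$. This
condition on $(c,c')$ is algebraic. So there would be a curve with two
nonconstant maps $\pi_1,\pi_2$ to~$C$, and an isogeny
$\pi_1^*E\to\pi_2^*E$ of degree~$k$ taking $\pi_1^*P$ to $\pm\pi_2^*P$.
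In characteristic zero the $j$-invariants of isogenous curves have the same
degree, by the symmetry of the modular equation. Hence
$\deg\pi_1=\deg\pi_2$. But comparing heights gives
$h\deg\pi_2=kh\deg\pi_1$, which is impossible because $h>0$.

Put $I_1=\int_0^1f'(x)f'(2x)\,dx$ and $I_2=\int_0^1f'(x)f'(4x)\,dx$.
Lemma~\ref{lem:res} now yields
$$
4I_2\le34\,dh,\qquad 2I+2I_1\le18\,dh .
$$
On the other hand
$$
0\le\int_0^1\bigl(f'(x)+f'(2x)+f'(4x)\bigr)^2dx=3I+4I_1+2I_2 .
$$
Therefore $I\le4(I+I_1)+2I_2\le53\,dh$. \qed

\textbf{3.3 A lower bound on the energy.}
We use Selberg's theorem \cite{Sel} in the following form. If $\Gamma$ is
a congruence subgroup and $\phi$ is a bounded smooth function on
$\Gamma\backslash\HH$ with mean $\bar\phi$, then
\begin{equation}\label{eq:Selberg}
\int|\nabla\phi|^2\ge\frac3{16}\int|\phi-\bar\phi|^2
\end{equation}
for the hyperbolic metric. Abramovich \cite{Abr} used this theorem to bound
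the degrees of maps from modular curves to the line. We apply it to a map
to a Grassmannian.

For fixed $\tau$, the functions of index $m$ have the basis
$$
\theta_{m,r}(\tau,z)=\sum_{n\equiv r\bmod2m}
e\Bigl(\frac{n^2\tau}{4m}+nz\Bigr)\qquad(r\in\Z/2m\Z).
$$
For the inner product defined by the mean of $\|\cdot\|^2$ over the torus,
these are orthogonal, each of squared length $(4mY)^{-1/2}$. As a vector
they transform under $\SL_2(\Z)$ with weight $1/2$, through a projective
unitary representation that is scalar on $\Gamma(4m)$. Up to scalars, the
standard generators act by the diagonal matrix $(e(r^2/4m))$ and the
Fourier matrix $(e(-rr'/2m))$. See \cite[\S5]{EZ} and \cite[\S2]{Shi}.

Suppose that $m=\ell$ is an odd prime. Then \emph{an operator commuting
with this representation is scalar on the even vectors and scalar on the
odd vectors}; these subspaces have dimensions $\ell+1$ and $\ell-1$.
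Indeed the operator commutes with the square of the Fourier matrix, so it
preserves parity. On each of the two subspaces it is diagonal, since the
residues $r^2\bmod4\ell$ are distinct for $0\le r\le\ell$. Finally, on each
subspace the Fourier matrix has a column with no zero entry, namely $r=0$
and $r=1$ respectively.

\begin{proposition}\label{prop:gap}
If $E$ is semistable then $d/64\le14\,dh+8I+1/8$.
\end{proposition}

\textit{Proof}\/: Choose a prime $\ell$ with $4d<\ell<8d$, and put
$m=\ell-d$. Multiplication by $\Phi$ takes functions of index $m$ to
functions of index~$\ell$. Let $A(\tau)$ be its matrix in the theta bases.
By Lemma~\ref{lem:Phi}(i), $A$ is a holomorphic $2\ell\times2m$ matrix of
rank $2m$ everywhere. Since $\Phi$ has weight zero, $A(\gamma\tau)$ is
obtained from $A(\tau)$ by multiplying on the left and right by the
constant unitary matrices attached to $\gamma\in\SL_2(\Z)$. Put
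$$
W=\log\det(A^*A),\qquad \Pi=1-A(A^*A)^{-1}A^* .
$$
Then $W$ is smooth and invariant. The matrix $\Pi$ is an orthogonal
projection of rank $2d$; it transforms by conjugation, and is invariant
under $\Gamma(4\ell)$. Write $|\cdot|$ for the Hilbert--Schmidt norm.
Differentiating, we find
$$
\partial\bar\partial W
=\mathrm{tr}\bigl((A^*A)^{-1}A'^*\,\Pi A'\bigr)=|\partial\Pi|^2,
$$
that is, $\Delta W=|\nabla\Pi|^2$. We estimate the integral $\alpha$ of
this function over the standard fundamental domain $\FF$ in two ways.

The mean $\bar\Pi$ of $\Pi$ over $\Gamma(4\ell)\backslash\HH$ is positive
semidefinite, has trace $2d$, and commutes with the representation. So its
eigenvalues are at most $2d/(\ell-1)\le1/2$, and $|\bar\Pi|^2\le d$. The
mean of $|\Pi-\bar\Pi|^2$ is thus $2d-|\bar\Pi|^2\ge d$. Apply
(\ref{eq:Selberg}) to each entry of~$\Pi$. Since $\FF$ has area $\pi/3$, we
obtain
\begin{equation}\label{eq:alpha1}
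\alpha\ge\pi d/16 .
\end{equation}

For the other estimate, note that
$\|\theta_{m,r}\|\le\sum_{n\equiv r}\exp(-2\pi mY(y/Y+n/2m)^2)$.
For $Y\ge1$ this sum is at most a constant times its largest term. With
Lemma~\ref{lem:Phi}(iii) this gives
$\log\|\Phi\,\theta_{m,r}\|\le2\pi YF_r+O(1)$, where
$$
F_r=\max_{\xi\in\R}\bigl(f(\xi)-m(\xi-x_r)^2\bigr),\qquad x_r=-r/2m .
$$
By Hadamard's inequality, $W\le4\pi Y\sum_rF_r+O(\log Y)$. Now let $w(Y)$
be the mean of $W$ over a horizontal segment of length $1$ at height $Y>1$.
By Green's formula, $w'(Y)$ is the integral of $\Delta W$ over the part of
$\FF$ below that height. So $w'(Y)$ increases to $\alpha$, and therefore
$\alpha\le4\pi\sum_rF_r$. Together with (\ref{eq:alpha1}) this shows that
\begin{equation}\label{eq:sumF}
\sum_rF_r\ge d/64 .
\end{equation}

It remains to bound the $F_r$. Let $M(x)$ be the supremum of the averages
of $|f'|$ over intervals with an endpoint at~$x$. Each one-sided
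Hardy--Littlewood maximal operator has norm at most $2$ on $L^2(\R/\Z)$,
so $\int_0^1M^2\le8I$. If $|x-x_r|\le1/4m$ then for all~$\xi$
$$
f(\xi)\le f(x)+|\xi-x|M(x),\qquad
m(\xi-x_r)^2\ge\frac m2(\xi-x)^2-\frac1{16m}.
$$
Hence $F_r\le f(x)+M(x)^2/2m+1/16m$. Average over such $x$ and sum
over~$r$ to get
$$
\sum_rF_r\le2mh+8I+\tfrac18 .
$$
Since $m<7d$, the Proposition follows from (\ref{eq:sumF}). \qed

\begin{proposition}\label{prop:height}
For all $(K,E,P)$ we have $h>2^{-20}$, and
$$
\delta/h\le\max\bigl(24\cdot2^{20}g,\ 144\cdot1152^3\bigr).
$$
\end{proposition}

\textit{Proof}\/: The degree of $K(E[3])/K$ divides
$|\SL_2(\Z/3\Z)|=24$. So $E$ becomes semistable over some extension of
degree exactly $24$, where the invariants are $d'=24d\ge24$ and $h'=24h$.
Propositions \ref{prop:energy} and~\ref{prop:gap} give
$$
438\,d'h'\ge d'/64-1/8\ge d'/96 .
$$
Thus $h\ge1/(24\cdot96\cdot438)>2^{-20}$. The second claim follows from the
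first when $\delta\le24g$, and from Lemma~\ref{lem:HS} otherwise. \qed

\textit{Remarks}\/:
\begin{enumerate}
\item The first inequality is of Lehmer type. For a point of degree $D$ on
a fixed curve it bounds the normalized height below by a multiple of
$1/D$; compare Conjecture~1 and the bound of order $1/D^2$ in~\cite{Sil}.
\item Up to sign, $f$ is the order at infinity of the Jacobi form $\Phi$ in
the sense of Gritsenko, Skoruppa and Zagier \cite{GSZ}. The resultants of
\S3.2 play the part of those in Dobrowolski's method \cite{Dob}, with
isogenies in place of power maps.
\end{enumerate}

\sect{4.~The exceptional indices.}

\textbf{4.1 The upper bound.}
We first show that $2p_N$ is close to $J(N)h$ in mean square.

\begin{proposition}\label{prop:variance}
We have
$$
\sum_{N\ge5}\frac{\bigl(J(N)h-2p_N\bigr)^2}{J(N)}\le\frac92\,dh .
$$
\end{proposition}

\textit{Proof}\/: By the Fourier series of $B$, the derivatives of $B(kx)$
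and $B(k'x)$ have inner product
$$
\tfrac13\gcd(k,k')^2=\tfrac13\sum_{N|k,\ N|k'}J(N)
$$
in $L^2(\R/\Z)$. M\"obius inversion in $k$ and $k'$ shows that the $B_N'$
are orthogonal, with $\int_0^1B_N'^2=J(N)/3$. By (\ref{eq:parts}) we have
$\int_0^1f'B_N'=-2b_N$. So Bessel's inequality reads
$12\sum_Nb_N^2/J(N)\le I$. Now use Proposition~\ref{prop:energy} and
Lemma~\ref{lem:count}. \qed

\textit{Proof of Theorem~\ref{thm:upper}}\/:
(i) Keep only the terms with $p_N=0$ in Proposition~\ref{prop:variance}.
This gives
$$
\sum_{N\in Z(P),\ N\ge5}J(N)\le\frac{9d}{2h}.
$$
We have $N^2\le(\pi^2/6)J(N)$ and $d\le\delta$, and the indices $N\le4$
contribute at most $30$ to $\sum N^2$. So Proposition~\ref{prop:height}
yields
$$
\sum_{N\in Z(P)}N^2\le30+\max(1.9\cdot10^8g,\ 1.7\cdot10^{12}).
$$

(ii) Split the elements $N\ge5$ of $Z_S(P)$ into two classes, according as
$4p_N\le J(N)h$ or not. Over the first class $\sum J(N)\le18d/h$, by
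Proposition~\ref{prop:variance}. A place is primitive for at most one
index, so over the second class
$$
\sum J(N)\le\frac4h\sum_{N\in Z_S(P)}p_N
\le\frac4h\Bigl(|S|+2\sum_v(e_v-1)\Bigr).
$$
By Lemma~\ref{lem:mult} and the inequality $s\le\delta$, the total is
$O((g+|S|+\delta)/h)$. By Proposition~\ref{prop:height} this is
$O(g+|S|+1)$. \qed

\textbf{4.2 Prescribing the exceptions.}

\textit{Proof of Theorem~\ref{thm:lower}}\/:
Let $F=\C(t)$, and let $E$ be the curve
$$
y^2=x(x-1)(x-t^2).
$$
It is semistable, with four bad places $0,\pm1,\infty$ and $d=12$. The
equation is minimal at the finite places; at infinity $x/t^2$ is the
abscissa of a minimal equation. Let $\mathcal T\subset E(\bar F)$ be the
set of points whose order lies in~$Z$, and put
$n=|\mathcal T|\le\sum_{N\in Z}N^2$. The function
$$
G(Q)=\sum_{T\in\mathcal T}x(Q-T)
$$
is even, is defined over $F$, and has degree $2n$. There are only
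countably many torsion points, so we can choose $c\in\C$ such that the
zeros $P_1,\ldots,P_{2n}$ of $G-c$ are all nontorsion. Take $P=P_1$ and
$K=F(P)$, and put $D=[K:F]\le2n$.

We first show that $Z\subseteq Z(P)$. Suppose that $v$ is a primitive
divisor of $D_N$ with $N\in Z$, and let $w$ be a place of $K(\mathcal T)$
above~$v$. By semistability, $P$ reduces at $w$ to a point of exact order
$N$ on the N\'eron model. Reduction is injective on torsion points and
bijective on $N$-torsion points. So exactly one $T\in\mathcal T$ has the
same reduction as~$P$. In a minimal equation at~$w$, exactly one term of
the sum $G(P)$ then has a pole, whereas $c$ (or $c/t^2$) is integral. This
contradicts $G(P)=c$.

Next we bound the height. For the rest of the proof valuations and heights
are normalized relative to~$F$, and in sums over places $w$ of a finite
extension, those above a given place of $F$ have total weight~$1$. Two
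N\'eron functions with the same divisor differ by a constant, so there are
constants $\kappa_w$ with
\begin{equation}\label{eq:Neron}
2w(G(Q)-c)=\sum_{i=1}^{2n}\Lambda_w(Q-P_i)
-2\sum_{T\in\mathcal T}\Lambda_w(Q-T)+\kappa_w .
\end{equation}
Sum over $w$. Since $\sum P_i=O$, the parallelogram law gives
$\sum_i\Ht(P_i)=-\sum_w\kappa_w$.

Now fix $w$, and average (\ref{eq:Neron}) over the points $Q$ of a large
prime order~$\ell$. None of the points $Q-P_i$ and $Q-T$ meets $O$ at~$w$.
So each $\Lambda_w$ reduces to its Bernoulli term, whose average tends to
zero as $\ell\to\infty$. The left side is at least $0$ if $w$ is finite,
and at least $-4$ if $w$ is infinite. The same bounds therefore hold
for~$\kappa_w$. Hence
$$
D\,\Ht(P)\le\sum_i\Ht(P_i)\le4 .
$$

Finally we bound the ramification of $K/F$. Number the conjugates of $P$
as $P_1,\ldots,P_D$. By the parallelogram law
$$
\sum_{i\ne k}\Ht(P_i-P_k)\le2D^2\,\Ht(P)\le8D .
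$$
We estimate the left side place by place. The Fourier coefficients of $B$
are nonnegative, so $\sum_{i\ne k}B(x_i-x_k)\ge-D/6$ for any real
$x_1,\ldots,x_D$. Thus the bad places contribute at least $-2D$ in all.
A good place of $K$ with ramification index $r$ over $F$ accounts for $r$
conjugates that agree to order at least $1/r$, and so contributes at least
$2(r-1)$. Hence $\sum(r-1)\le5D$ over the good places. Over the four bad
places $\sum(r-1)\le4D$ trivially. The Riemann--Hurwitz formula now gives
$2g-2\le7D$, so that $g\le7n+1\le8n$. \qed

\end{document}
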